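\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathcal W}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\pair}[2]{\langle #1,#2^\vee\rangle}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Positive curvature and cohomogeneity two in even dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
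We study compact simply connected even-dimensional manifolds of positive sectional curvature with an isometric action of cohomogeneity two. We analyse the one-skeleton of a maximal torus by means of roots and slice weights. We deduce that, unless its dimension is $6$, $12$ or $24$, such a manifold has the rational cohomology ring of a rank one symmetric space. All three exceptions are necessary, and they allow at most seven further rings.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $M$ be a compact simply connected even-dimensional manifold of positive sectional curvature, with an isometric action of a compact connected Lie group $G$. The dimension of $M/G$ is the \emph{cohomogeneity} of the action. Wallach \cite{Wa} proved that in cohomogeneity zero $M$ is a compact rank one symmetric space (CROSS) or one of the flag manifolds
\[
W^6=\SU(3)/T^2,\qquad W^{12}=\Sp(3)/\Sp(1)^3,\qquad W^{24}=\mathrm F_4/\mathrm{Spin}(8).
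\]
Verdiani \cite{Ve} proved that in cohomogeneity one $M$ is a CROSS.

Cohomogeneity two is less well understood. The three flag manifolds occur again, and so does Eschenburg's inhomogeneous flag $E^6=\SU(3)/\!/T^2$ \cite{Es}. P\"uttmann--Searle \cite{PS} showed that $\chi(M)>0$, and Grove--Wilking--Yeager \cite{GWY} that $M$ is rationally elliptic. More is known under additional hypotheses. The manifold is a CROSS if the action has a fixed point \cite{GK} or is polar \cite{FGT}. It is homotopy equivalent to a CROSS if $\dim M\geq162$, by Wilking \cite{Wi2}. It has the rational cohomology of a CROSS if $\dim M=8$, by Dessai \cite{De}, or if $\rk G\geq 7$, by Kennard--Wiemeler--Wilking \cite{KWW}. This leaves the following

\begin{question}
In which even dimensions can a positively curved manifold of cohomogeneity two fail to have the rational cohomology of a CROSS? Which cohomology rings can then occur?
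\end{question}

Our main result (Theorem \ref{main}) answers the first part: the dimensions are exactly $6$, $12$ and $24$. As for the second part, the ring is that of $W^6$, $E^6$, $W^{12}$, $W^{24}$, or $S^k\times S^{2k}$ with $k\in\{2,4,8\}$. We do not decide whether the three product rings occur, and we make no claim about torsion or diffeomorphism types.

The idea comes from the work of Goertsches--Loiudice--Russo \cite{GLR} on cohomogeneity one manifolds, which builds on Guillemin--Holm--Zara \cite{GHZ}. At a fixed point of a maximal torus, the weights split into roots of $G$ and weights of the slice representation. In low cohomogeneity the latter form few orbits of the Weyl group, so the graph of the torus action can be assembled from a few edges. Our torus actions need not be of GKM type, but they still have such a graph. We first treat groups of rank two, and then recover $M$ from the fixed point sets of subtori of codimension two. This last step follows the strategy of Goertsches--Wiemeler \cite{GW} for positively curved $\mathrm{GKM}_3$ manifolds; see also \cite{KWW}.

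Section \ref{prelim} collects the known results we use and defines the graph. Section \ref{ranktwo} deals with groups of rank two. Section \ref{higher} deals with higher rank and ends with the main theorem. Section \ref{examples} describes the exceptional examples.

\section{Preliminaries}\label{prelim}

Manifolds are compact and connected, acting groups are compact and connected, and actions are isometric. Cohomology is rational unless stated otherwise. We recall some theorems on positive curvature, then introduce faces and graphs, and finally list the actions of cohomogeneity one that we need.

\subsection{Positive curvature}

On an even-dimensional positively curved manifold every torus action has a fixed point (Berger). Such a manifold is simply connected if it is orientable (Synge). We also use the following two theorems.

\begin{theorem}\label{known}
Let $M$ be simply connected, positively curved and of even dimension.
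\begin{enumerate}
\item An action of cohomogeneity at most one is equivalent to an action on a CROSS with its standard metric, or to the transitive action of $\SU(3)$, $\Sp(3)$ or $\mathrm F_4$ on a flag manifold $W^n$ \cite{Wa,Ve}.
\item If $M$ has a polar action of cohomogeneity two, it is diffeomorphic to a CROSS \cite{FGT}.
\item If $M$ has an action of cohomogeneity two, it is rationally elliptic \cite{GWY}.
\item If a group acts transitively on the normal spheres of a component of its fixed point set, then $M$ is diffeomorphic to a CROSS. If the group is a circle, this is a sphere or a complex projective space \cite{GS}.
\item If $\dim M=4$ and a circle acts non-trivially, then $M$ is homeomorphic to $S^4$ or $\CC P^2$ \cite{HK}.
\item If $\dim M=8$, $T^2$ acts effectively and $M$ is rationally elliptic, then $M$ has the cohomology ring of $S^8$, $\CC P^4$ or $\HH P^2$ \cite[Theorem 1.2]{De}.
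\end{enumerate}
\end{theorem}

\begin{theorem}[Frankel, Wilking {\cite[Theorem 2.1]{Wi1}}]\label{conn}
Let $M^n$ be positively curved, with totally geodesic submanifolds $F_1,F_2$ of codimensions $k_1\leq k_2$.
\begin{enumerate}
\item The inclusion $F_i\to M$ is $(n-2k_i+1)$-connected. It is $(n-2k_i+2)$-connected if $F_i$ is fixed by a non-trivial circle action.
\item If $k_1+k_2\leq n$, then $F_1\cap F_2\neq\emptyset$ and $F_1\cap F_2\to F_2$ is $(n-k_1-k_2)$-connected.
\end{enumerate}
\end{theorem}

\subsection{Weights and faces}

Let $G$ act on $M$ with cohomogeneity $c$ and principal isotropy group $H$. We always replace $G$ by a finite cover of its effective quotient which is the product of a torus and a simply connected group. The \emph{rank} of the action is then that of $G$. Let $T$ be a maximal torus, with roots $\Delta$ and Weyl group $\W$. A root $\alpha$ has a coroot $\alpha^\vee$, a reflection $s_\alpha$ and a three-dimensional subgroup $\SU(2)_\alpha$.

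\begin{definition}
The action is \emph{admissible} if $M$ is simply connected, positively curved and of even dimension, $c\leq2$, and $M^T$ is finite. The points of $M^T$ are called \emph{vertices}.
\end{definition}

\begin{lemma}[cf.\ \cite{PS}]\label{corank}
Let $M$ be as in Theorem \ref{known} and $c\leq 2$. Either the action is admissible and $\rk G-\rk H=c$, or it is a non-admissible polar action with $c=2$.
\end{lemma}

\begin{proof}
In an orthogonal representation, the corank of the principal isotropy group is at most the cohomogeneity, and strictly smaller if zero is a weight. This follows by induction, passing to the slice in the unit sphere at a weight vector. Apply this to the slice at a $T$-fixed point, and note that $\rk G-\rk H\equiv c\bmod 2$. If $\rk G-\rk H=c$, there is no zero weight, so $M^T$ is finite. Otherwise $c=2$ and $\rk H=\rk G$, and a component of $M^T$ through a principal point is a section.
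\end{proof}

Assume from now on that the action is admissible. Then $M$ is rationally elliptic with $\chi(M)=|M^T|>0$, so its odd cohomology vanishes. For a vertex $p$ let $\Delta_p$ be the root system of $G_p$, and $V_p$ the slice representation. The weights at $p$, taken up to sign, are the elements of $\Delta\setminus\Delta_p$ together with the weights of $V_p$, which we call \emph{slice weights}. We have
\[
\dim M=\dim G-\dim H+c,\qquad \dim V_p=\dim G_p-\dim H+c.
\]

For a subgroup $\Lambda$ of the weight lattice, let $M_\Lambda$ be the component through $p$ of the fixed point set of the annihilator of $\Lambda$ in $T$. Its weights at $p$ are those which lie in $\Lambda$. The identity component of the centraliser of the annihilator acts on $M_\Lambda$ and has roots $\Delta\cap\Lambda$. Every $G$-orbit meets $M_\Lambda$ in finitely many orbits of this group, so the action on the universal cover of $M_\Lambda$ is admissible.

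Suppose $\Lambda$ consists of all lattice points in a $k$-dimensional space spanned by weights at $p$. Then we call $M_\Lambda$ a \emph{$k$-face}. It is fixed by a torus, hence orientable and simply connected, and the action on it has rank $k$.

\begin{lemma}\label{conj}
Any two $2$-faces of cohomogeneity two are translates of each other under $G$.
\end{lemma}

\begin{proof}
Such a face meets the principal stratum $M_0$. Up to translation it is therefore a component of $M^S$, where $S$ is a maximal torus of $H$. The bundle $M_0^S\to M_0/G$ has connected base, and the normaliser of $S$ is transitive on its fibres.
\end{proof}

\subsection{The graph}

Write $S(V)$ and $P(V)$ for the unit sphere and the complex projective space of a representation $V$. By Theorem \ref{known} (1), a $1$-face is a two-sphere or one of the following $\SU(2)_\alpha$-manifolds.
\begin{itemize}
\item $S(\CC^2\oplus\R)$, with weights $\alpha/2,\alpha/2$ at both vertices.
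\item $S(\R^5)$, with weights $\alpha,2\alpha$ at both vertices.
\item $P(\CC^2\oplus\CC)$ or $P(\CC^3)$, with $w=\alpha/2$ or $w=\alpha$ respectively. There is a \emph{middle} vertex with weights $w,w$, and there are two vertices with weights $w,2w$, exchanged by $s_\alpha$.
\end{itemize}
For a root $\alpha\notin\Delta_p$, we have $s_\alpha p=p$ exactly when $p$ is a vertex of $S(\R^5)$ or the middle vertex of $P(\CC^3)$.

Each $1$-face contributes an edge, a double edge or a triangle, labelled by its weights. This defines the \emph{graph} of the action. Every edge is represented by an invariant two-sphere. We refer to an edge at $p$ by its label, and call its other vertex its \emph{end}.

By the Chang--Skjelbred Lemma \cite{CS}, $H_T^*(M)$ is the ring of those tuples $(f_p)_{p\in M^T}$ of polynomials which restrict to a class on each $1$-face. In particular the graph is connected and determines $H^*(M)$. For a sphere, the condition is that the product of its labels divides $f_p-f_q$. For $\CC P^2$ with middle vertex $o$, it is $w\mid f_\pm-f_o$ and $w^2\mid f_++f_--2f_o$. The equivariant Euler class $e(p)$ is, up to sign, the product of the weights at $p$. The tuple with value $e(p)$ at $p$ and zero elsewhere gives a generator of the top cohomology of $M$.

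\begin{definition}
The action is \emph{linear} if its graph is of one of the following types:
\begin{itemize}
\item[(S)] there are two vertices;
\item[(C)] any two vertices are joined by one edge, labelled $x_p-x_q$, for some $x_p\in\mathfrak t^*$;
\item[(H)] any two vertices are joined by two edges, labelled $u_p\pm u_q$, for some $u_p\in\mathfrak t^*$.
\end{itemize}
\end{definition}

A manifold with a linear action has the cohomology ring of a sphere, a complex or a quaternionic projective space. Indeed, $x=(x_p)$, respectively $x=(u_p^2)$, satisfies the congruences above, and $\prod_{q\neq p}(x-x_q)$ gives a generator of the top cohomology.

\begin{remark}\label{cp}
Conversely, let $M$ have the cohomology ring of $\CC P^k$, and let $x$ be a $\W$-invariant equivariant lift of a generator. By \cite[Chapter VII]{Br}, the $x_p$ are distinct, and the $1$-faces correspond to the lines through at least two of them. Any two vertices are joined by one edge, labelled $(x_p-x_q)/n_{pq}$, where $n_{pq}>0$ is the absolute value of $x$ on its sphere. Localisation gives $\prod_{q\neq p}n_{pq}=|\int x^k|$ for every $p$.
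\end{remark}

\subsection{The case of cohomogeneity one}

In rank two, every action with $c\leq1$ is linear, except the transitive one on $W^6$. If $c=1$, then $\dim M$ is $\dim G$ or $\dim G-2$. The actions of cohomogeneity one on a CROSS of these dimensions are the following.
\begin{center}
\begin{tabular}{c|l}
$\Delta$ & $M$\\ \hline
$A_1$ & $S(\CC^2\oplus\R)$, $S(\R^3\oplus\CC)$, $P(\CC^2\oplus\CC)$\\
$A_1\times A_1$ & $S(\R^4\oplus\R)$, $S(\R^3\oplus\R^4)$, $S(\R^3\oplus\HH)$, $P(\CC^2\oplus\CC^2)$, $P(\CC^2\otimes\CC^2)$\\
$A_2$ & $S(\CC^3\oplus\R)$, $P(\CC^3\oplus\CC)$, $\HH P^2$\\
$B_2$ & $S(\HH^2\oplus\R)$, $\HH P^2$, $P(\CC^4\oplus\CC)$, $P(\CC^5)$\\
$G_2$ & $P(\CC^7)$
\end{tabular}
\end{center}
The next lemma is read off from this list; cf.\ the description of such graphs in \cite{GLR}.

\begin{lemma}\label{one}
Consider an admissible action of rank two with $c=1$. Let $\gamma\notin\Delta_p$ be a root, and let $\lambda$ be a slice weight at $p$ with end $q$.
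\begin{enumerate}
\item Let $\Delta=\{\pm\gamma\}$. Either $\lambda\perp\gamma$, $M=S(\R^3\oplus\CC)$ and $q=s_\gamma p$, or $\pair\lambda\gamma=\pm1$ and $\gamma\in\Delta_q$.
\item Let $\Delta=\{\pm\gamma,\pm\delta\}$ with $\delta\notin\Delta_p$. Then $M=P(\CC^2\otimes\CC^2)$, $\lambda=\gamma\pm\delta$ and $q=s_\gamma s_\delta p\neq p$.
\item Let $\Delta=\{\pm\gamma,\pm\delta\}$ with $\delta\in\Delta_p$. Either the slice weights are $\delta/2,\delta/2$, and their $1$-face is a sphere with $q=s_\gamma p$; or they are $(\gamma\pm\delta)/2$, and $q=s_\gamma p$ or $\gamma\in\Delta_q$.
\item Let $\Delta=A_2$. Then $\Delta_p\neq\emptyset$ and $|\pair\lambda\gamma|\leq1$. Either $\gamma\in\Delta_q$, or a second slice weight differs from $\lambda$ by a root in $\Delta_p$.
\item Let $\Delta=B_2$, with $\Delta_p$ a single pair of long roots. Then $2\lambda$ is a long root.
\end{enumerate}
\end{lemma}

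In case (2) no free involution commutes with the action, because the singular orbit $\R P^3$ has no non-trivial equivariant self-map. So (2) holds for the manifolds $M_\Lambda$ themselves, and not only for their universal covers.

\section{Actions of rank two}\label{ranktwo}

In this section we treat admissible actions of rank two with $c=2$. Our first lemma holds in any rank. It adapts Wallach's use of commuting root vectors \cite{Wa}. Recall that two independent roots are \emph{strongly orthogonal} if neither their sum nor their difference is a root.

\begin{lemma}\label{wallach}
If $\gamma,\delta\notin\Delta_p$ are strongly orthogonal roots, then $\gamma+\delta$ or $\gamma-\delta$ is a slice weight at $p$.
\end{lemma}

\begin{proof}
Non-zero elements of the two real root spaces give commuting Killing fields $X,Y$, independent at $p$. Hence
\[
0<\langle R(X,Y)Y,X\rangle=|\nabla_XY|^2-\langle\nabla_XX,\nabla_YY\rangle
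\]
at $p$. By $T$-equivariance and the absence of zero weights, $\nabla_XX$ and $\nabla_YY$ lie in the weight spaces of $2\gamma$ and $2\delta$, which are orthogonal. So $\nabla_XY\neq0$. This vector lies in the sum of the weight spaces of $\gamma\pm\delta$.
\end{proof}

For the rest of the section the rank and the cohomogeneity are two. Then $H$ is finite, $\dim M=\dim G+2$ and $\dim V_p=\dim G_p+2$. The groups $\SU(3)$, $\Sp(2)$ and $\mathrm G_2$ have no real representation of this dimension without zero weight. Going through the smaller groups, we find that every vertex has one of the following types.
\begin{itemize}
\item[(a)] $\Delta_p=\emptyset$, and there are two independent slice weights.
\item[(b)] $\Delta_p=\{\pm\beta\}$ and $V_p=\CC\oplus\CC^2$, with weights $\mu,\nu\pm\beta/2$, where $\mu,\nu\perp\beta$.
\item[(c)] $\Delta_p=\{\pm\beta\}$ and $V_p=\CC^3$, with weights $\mu,\mu\pm\beta$, where $\mu\perp\beta$.
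\item[(d)] $\Delta_p=\{\pm\gamma,\pm\delta\}$ and $V_p=\HH\oplus\HH$, with weights $\gamma/2,\gamma/2,\delta/2,\delta/2$.
\item[(e)] $\Delta_p=\{\pm\gamma,\pm\delta\}$, and $V_p$ is $\HH\oplus\R^4$ or the real form of $S^3\CC^2\otimes\CC^2$. The slice weights include $(\gamma\pm\delta)/2$, and their set is not symmetric in $\gamma$ and $\delta$.
\end{itemize}
In particular, if $\beta\in\Delta_p$, then $2\beta$ is not a slice weight.

\begin{lemma}\label{fold}
\begin{enumerate}
\item At most three $\W$-orbits of vertices are of type (a) or (d).
\item Let $E$ be a $1$-face which is a sphere, with labels orthogonal to a root $\beta$. If $s_\beta$ exchanges its vertices, then its codimension is not divisible by four.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) we argue as in \cite{HK}. At such an orbit, the space of directions of $M/G$ is a quotient of an interval of length $\pi/2$. So the three angles between any three directions add up to at most $\pi$. Four such orbits would span four triangles with total angle at most $4\pi$, which contradicts positive curvature.

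For (2), write $e(p)=\lambda^kR_p$ and $e(q)=-\lambda^kR_q$ at the two vertices, where $\lambda$ is a label of $E$ and $\dim E=2k$. The normal weights of the circle fixing $E$ are constant, so $R_p\equiv R_q\not\equiv0\bmod\lambda$. On the other hand $e(q)=s_\beta e(p)$, and $s_\beta$ fixes $\lambda$ and acts by $-1$ modulo $\lambda$. Hence $\deg R_p$ is odd.
\end{proof}

\subsection{Dimensions four and six}

If $G=T^2$, there are two or three vertices by Theorem \ref{known} (5). In the latter case any two of the three labels generate the same lattice. So the action is linear.

Let $G=\SU(2)\times S^1$, with roots $\pm\alpha$. For $0\neq\nu\perp\alpha$ put $\lambda_k=\nu+k\alpha/2$. We call $\pair{\,\cdot\,}\alpha$ the \emph{height}, so that $\lambda_k$ has height $k$. We define three kinds of graphs.
\begin{itemize}
\item $\mathsf W$ is a hexagon with consecutive labels $\lambda_k$, $k=1,-1,1,-1,1,-1$, together with its three long diagonals, labelled $\alpha$.
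\item $\mathsf E$ is defined in the same way, with $k=3,1,-1,-3,-1,1$.
\item $\mathsf B_h$, for an integer $h\geq0$, consists of two bigons with labels $\lambda_{h\pm1}$ and $\lambda_{-h\pm1}$, joined by two disjoint edges labelled $\alpha$.
\end{itemize}
For $\mathsf B_h$, the class equal to $\alpha$ on one bigon and to $0$ on the other generates $H^2$. Its square vanishes in ordinary cohomology, so the ring is that of $S^2\times S^4$. This class is non-zero exactly on the spheres labelled $\alpha$. The graphs $\mathsf W$ and $\mathsf E$ give the rings of $W^6$ and $E^6$, see Example \ref{flags}.

\begin{proposition}\label{six}
Let $G=\SU(2)\times S^1$. Either the action is linear, or all vertices are of type (a) and the graph is $\mathsf W$, $\mathsf E$ or $\mathsf B_h$. If a vertex of type (a) has slice weights $\lambda_2,\lambda_4$, then the graph is $\mathsf B_3$.
\end{proposition}

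\begin{proof}
If some $M_\Lambda$ has dimension four, its inclusion is $3$-connected. By Theorem \ref{known} (5), either $\chi(M)=2$, or $b_2(M)=1$ and an integral generator $x$ satisfies $\int_{M_\Lambda}x^2=\pm1$, hence $\int_Mx^3=\pm1$. The same alternative holds if there is a vertex of type (b), by Theorem \ref{known} (4) for $\SU(2)$. In these cases the action is linear by Remark \ref{cp}, as the $n_{pq}$ are integers.

Otherwise any two weights at a vertex form a basis of the weight lattice of the effective torus. This excludes type (c). So every vertex has type (a), with weights $\alpha,\lambda_k,\lambda_{k+2}$, for a fixed $\nu$. The edges $\lambda_k$ form cycles, of even length since $k$ changes by $\pm2$ at each vertex. The edge $\alpha$ joins $p$ to $s_\alpha p\neq p$. By Lemma \ref{fold} there are at most six vertices, and $s_\alpha$ preserves no edge of a cycle.

As the graph is connected, there are either two cycles exchanged by $s_\alpha$, which gives $\mathsf B_h$, or one cycle on which $s_\alpha$ is a half turn. In the second case opposite edges have opposite heights. Length two gives type (S). Length four gives the heights $0,2,0,-2$, which is type (C) for the points $0,\alpha,\nu,\nu+\alpha$. Length six gives $\mathsf W$ or $\mathsf E$.

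For the last claim we must exclude a linear action. In type (S) the weights at $p$ would be $s_\alpha$-invariant. In type (C), with $x$ invariant, $x_p$ has height $\pm1$. The points $x_p\pm\lambda_2$ and $x_p\pm\lambda_4$ which occur have odd heights, so $s_\alpha$ would exchange them. This is impossible for every choice of signs.
\end{proof}

The following lemma will identify the rings in dimensions $12$ and $24$.

\begin{lemma}\label{subst}
Consider an admissible action of any rank whose $1$-faces are spheres. Suppose its graph arises from $\mathsf W$ or $\mathsf B_0$ by replacing each edge by $m\in\{2,4\}$ edges. Suppose that the labels replacing $\alpha,\lambda_1,\lambda_{-1}$ have fixed products $P,P_+,P_-$ with $P_+-P_-=\pm P$. Then $M$ has the cohomology ring of $W^{6m}$ or $S^{2m}\times S^{4m}$ respectively.
\end{lemma}

\begin{proof}
The substitution $\lambda_{\pm1}\mapsto P_\pm$ respects the congruences. It induces a ring homomorphism from $H^*(W^6)$ or $H^*(S^2\times S^4)$ to $H^*(M)$, which multiplies degrees by $m$ and is non-zero on the top class. It is injective by Poincar\'e duality, and bijective since the numbers of vertices agree. By Borel's description, $H^*(W^{6m})$ is $H^*(W^6)$ with degrees multiplied by $m$.
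\end{proof}

\subsection{Dimension eight}

\begin{proposition}\label{eight}
If $G=\SU(2)^2$, the action is linear.
\end{proposition}

\begin{proof}
We apply Theorem \ref{known} (6). The case of a sphere is trivial. Let $\pm\gamma,\pm\delta$ be the roots.

Suppose $M$ has the ring of $\CC P^4$. The five points $x_p$ of Remark \ref{cp} are symmetric about the origin, so one of them is $0$. A line contains at most three of them, and it can contain three only if it has the direction of a root. So there are two further points on each of $\R\gamma$ and $\R\delta$. At the origin the weights are $a,a,b,b$, with $a\in\R\gamma$ and $b\in\R\delta$. Normal weights are constant along a $1$-face, so an edge joining the two axes has label $\pm b$ modulo $\R a$ and $\pm a$ modulo $\R b$. The graph is of type (C) for the points $0,\pm a,\pm b$.

Suppose $M$ has the ring of $\HH P^2$. Any two of the vertices $p,q,r$ are joined by two edges. Let $P_{pq}$ be the product of their labels and $Q_{pq}$ the sum of their squares. Since $\sum1/e(p)=0$, there are quadratic forms $x_p$ with $x_p-x_q=\pm P_{pq}$ and, for a suitable orientation, $e(p)=(x_p-x_q)(x_p-x_r)$. The equivariant first Pontryagin class has the values $y_p=Q_{pq}+Q_{pr}$. From $\sum y_p/e(p)=0$ we get $y_p-y_q=k(x_p-x_q)$ for a single rational function $k$. Localisation gives $\int p_1^2=k^2$, so $k$ is a number, and $\int p_2=3+k^2$. The signature theorem reads $21+6k^2=\pm45$, so $k=\pm2$.

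Changing the sign of $x$ and adding a constant, we may assume that $Q_{pq}=2x_p+2x_q$ for all pairs. If $a,a'$ are the labels between $p$ and $q$, then $\{4x_p,4x_q\}=\{(a\pm a')^2\}$. So $x_p=u_p^2$, and the graph is of type (H).
\end{proof}

\begin{lemma}\label{square}
Let $G$ be any group of rank two, and let $F=M_\Lambda$ have roots $\pm\gamma,\pm\delta$, none of which lies in $\Delta_p$. Up to exchanging these roots and changing their signs, one of the following holds:
\begin{enumerate}
\item the weights of $F$ at $p$ are $\gamma,\delta,\gamma+\delta$, and $s_\gamma s_\delta p\neq p$;
\item they are $\gamma,\delta,\gamma+\delta,\gamma-\delta$, and $F$ has at most two vertices;
\item they are $\gamma,\delta,\gamma+\delta,2\gamma$, and $F$ has three vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{wallach} we may assume that $\gamma+\delta$ is a weight. If $\dim F=6$, Lemma \ref{one} (2) gives (1). Otherwise Proposition \ref{eight} applies to the universal cover. In type (S) the set of weights is invariant under $s_\gamma$, which gives (2). In type (C) no vertex has the weights $\gamma,\delta,\gamma+\delta$.

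In type (H) the forms $u_p^2$ are distinct and determined by the graph, so $s_\gamma s_\delta=-1$ fixes every vertex. If $s_\gamma$ fixed $p$, there would be two weights in each of $\R\gamma$ and $\R\delta$, and no room for $\gamma+\delta$. So $u_p=s\gamma+t\delta$ with $st\neq0$. The third vertex is fixed by both reflections, say $u_r=t'\delta$. The weights at $p$ are $2s\gamma$, $2t\delta$ and $s\gamma+(t\pm t')\delta$. They include $\gamma,\delta,\gamma+\delta$ only if $|s|=1$ and $|t|=|t'|=1/2$. This is (3).
\end{proof}

\subsection{Simple groups}

We call a weight \emph{even} if it is divisible by two in the weight lattice.

\begin{proposition}\label{su3}
If $G=\SU(3)$, the action is linear.
\end{proposition}

\begin{proof}
Here $\dim M=10$. There are three non-zero classes of weights modulo two, each containing one pair of roots. They correspond to the three conjugate involutions $\iota_i\in T$, where $\iota_i$ is trivial on the $i$-th class and on the even weights. The centraliser of $\iota_i$ is $\mathrm U(2)$, so its fixed components have dimension at most six.

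We claim that every vertex $p$ lies in such a component of dimension six. Otherwise no weight at $p$ is even, and the classes contain $2,2,1$ weights. Since $\Delta_p$ contains at most one pair of roots, some class consists of a root $\beta\notin\Delta_p$ and a slice weight $\lambda$. If $\lambda\in\R\beta$, then $\lambda=\beta$, so $p$ is a middle vertex and $s_\beta p=p$. But $s_\beta$ exchanges the other two classes, which have different sizes. If $\lambda\notin\R\beta$, then Lemma \ref{one} (1) applies. As $\pair\lambda\beta$ is even, $\lambda$ is orthogonal to $\beta$ and ends at $s_\beta p$. Its $1$-face is a two-sphere, because no root is parallel to $\lambda$. This contradicts Lemma \ref{fold} (2).

By Theorem \ref{conn}, each $\iota_i$ has a unique six-dimensional fixed component $F_i$. The inclusion $F_1\to M$ is $3$-connected, and that of $Z=F_1\cap F_2$ in $F_1$ is $2$-connected. The manifold $Z$ is fixed by all three involutions, whose common centraliser is $T$. So $Z$ is $S^2$, $S^4$ or $\CC P^2$, and its labels are even, hence not roots. Since $H_2(Z)\to H_2(F_1)$ is onto, the graph of $F_1$ is not $\mathsf W$, $\mathsf E$ or $\mathsf B_h$. So $F_1$ is linear. If it has two vertices, all $F_i$ have the same two, and $M$ is of type (S).

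Otherwise $F_1$ is of type (C), and $Z$ is $S^2$ or $\CC P^2$. Counting weights shows that the vertices of $Z$ lie in $F_3$ in the second case and do not in the first. Hence $\chi(M)$ is $12-6=6$ or $12-9+3=6$. As $b_2(M)=1$ and the generator $x$ has $x^3\neq0$, Poincar\'e duality gives the ring of $\CC P^5$.

Scale $x$ so that $n_{pq}=1$ on $F_1$, and hence on all $F_i$. If $Z=S^2$, any two vertices lie in a common $F_i$. If $Z=\CC P^2$, the remaining three edges form a triangle permuted by $\W$, so they have the same $n_{pq}$. This number is $1$, because $\prod_qn_{pq}$ is independent of $p$. So $M$ is of type (C).
\end{proof}

\begin{proposition}\label{sp2}
If $G=\Sp(2)$, one of the following holds:
\begin{enumerate}
\item the action is linear of type (S);
\item all vertices are of type (d), and $M$ has the cohomology ring of $W^{12}$ or $S^4\times S^8$;
\item $M$ has the cohomology ring of $S^4\times S^8$, and some $M_\Lambda$ is simply connected with graph $\mathsf B_3$.
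\end{enumerate}
\end{proposition}

\begin{proof}
Identify the weight lattice with $\Z^2$, with roots $\gamma=(2,0)$, $\delta=(0,2)$, $\alpha=(1,1)$ and $\alpha'=(1,-1)$.

\emph{Suppose that a $1$-face in the direction $\alpha$ has dimension four.} As $\alpha/2$ is not integral, it contains a vertex $p$ with $\alpha\notin\Delta_p$ and $s_\alpha p=p$. Then $\Delta_p$ and the slice weights are $s_\alpha$-invariant, and one slice weight lies in $\R\alpha$. This excludes types (d) and (e), and leaves $\Delta_p\subset\{\pm\alpha'\}$. If $\alpha'\in\Delta_p$, then $-1\in\W$ fixes $p$, and Lemma \ref{wallach} gives $\mu=2\alpha$ in type (b) or (c). This is the only even slice weight, which contradicts Lemma \ref{square} for $\Lambda=2\Z^2$. So $\Delta_p=\emptyset$, and the second slice weight lies in $\R\alpha'$.

The $1$-face through $p$ in the direction $\alpha'$ is therefore four-dimensional, and it is preserved by $s_\alpha$. If it is $P(\CC^3)$, we replace $p$ by its middle vertex, to which the same argument applies. Now $p$ is fixed by $s_\alpha$ and $s_{\alpha'}$. By Lemma \ref{square} the slice weights are $2\alpha,2\alpha'$, and both end at $s_\gamma p=s_\delta p$. Their $1$-faces are spheres, so all edges at $p$ end at $s_\gamma p$. This gives (1).

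\emph{Suppose that no $1$-face in the direction of a short root has dimension four.} Type (e) does not occur. By Lemma \ref{wallach}, every $\Delta_p$ contains a long root. Consider a vertex with $\Delta_p=\{\pm\delta\}$. It has type (b) or (c) with $\mu=(j,0)$, and $j\in\{1,2,4\}$ by the list of $1$-faces.

In type (b) the other slice weights are $(k,\pm1)$, with $k\geq0$ and $k\neq1$. Let $k$ be even. Lemma \ref{one} (5) for the root lattice gives $j=1$. Then Lemma \ref{one} (3) for $\Lambda=2\Z\times\Z$ shows that $k=0$, and that a four-sphere with labels $\delta/2$ joins $p$ to $s_\gamma p$. This contradicts Lemma \ref{fold} (2). So $k\geq3$. Unless $(j,k)=(4,3)$, the lattice generated by $\alpha$ and $(k,-1)$ contains no other weight or root. This contradicts Lemma \ref{one} (1), as $(k,-1)$ has height $k-1\geq2$.

In type (c) the other slice weights are $(j,\pm2)$, so $j\neq2$. If $j=4$, the lattice generated by $\alpha$ and $(4,-2)$ contradicts Lemma \ref{one} (1) in the same way. If $j=1$, the $1$-face in the direction $\gamma$ is $P(\CC^2\oplus\CC)$. Its middle vertex has the weight $(1,0)$ twice, so it is of type (d). The normal weights of this $1$-face are $1,1,1,1$ there and $1,1,2,2$ at $p$, which is absurd.

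So all vertices have type (d), or type (b) with $(j,k)=(4,3)$. The two do not occur together, as the centre of $G$ acts trivially only in the second case.

In the first case the edges $\alpha,\alpha'$ join $p$ to $s_\alpha p\neq p$. The four-spheres form cycles in which the directions $\gamma$ and $\delta$ alternate, and $s_\alpha$ exchanges these directions. There are at most six vertices. So we have two bigons, or one cycle of length two or six on which $s_\alpha$ is a half turn. Length two gives (1). Otherwise Lemma \ref{subst} gives (2), since $\alpha\alpha'=(\gamma/2)^2-(\delta/2)^2$.

In the second case there are no middle vertices. So the weights $\gamma,2\gamma$ at $p$ belong to a sphere $S(\R^5)$, with second vertex $q$. The lattice generated by $\alpha$ and $(3,-1)$ contains one further weight, $(4,0)$. By Proposition \ref{six}, the universal cover of the corresponding $M_\Lambda$ has graph $\mathsf B_3$. Hence $(3,-1)$ ends at $q$. So does $(3,1)$, since $s_\gamma$ fixes $p$ and $q$. The edges $\alpha,\alpha'$ end at $s_\alpha p$. Thus $M$ has the four vertices $p,q,s_\alpha p,s_\alpha q$. They all lie in $M_\Lambda$, which is therefore simply connected.

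Adjacent vertices are joined by two independent labels, so $H^2(M)=0$. The class equal to $\alpha\alpha'$ at $p,q$ and to $0$ elsewhere gives a non-zero element of $H^4(M)$ with square zero. This gives (3).
\end{proof}

\begin{proposition}\label{g2}
If $G=\mathrm G_2$, then $M$ has the cohomology ring of $\mathbb OP^2$.
\end{proposition}

\begin{proof}
As $\dim M=16$, it suffices to show that there are three vertices. Let $a,b,c$ be short roots with sum zero, and $a',b',c'$ long roots orthogonal to them. Every $\Delta_p$ lies in one of the three orthogonal pairs. By Lemma \ref{wallach}, twice a short root is a slice weight, so some $1$-face is $S(\R^5)$ or $P(\CC^3)$ for a short root. Call a vertex $p$ \emph{central} if it is fixed by the reflection in a short root outside $\Delta_p$. We have just seen that central vertices exist.

Let $p$ be central for the root $a$. Then $\Delta_p\subset\{\pm a'\}$, and $a$ or $2a$ is a slice weight. If $\Delta_p=\emptyset$, the other slice weight lies in $\R a'$, which contradicts Lemma \ref{wallach}. So $a'\in\Delta_p$, and $-1$ fixes $p$. By Lemma \ref{square} for $F=M_{\Z b+\Z b'}$, two slice weights are even. This forces type (c) with $\mu=a$. The slice weights are thus $a,2b,2c$, and $F$ has three vertices.

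These weights show that every central vertex lies in an eight-dimensional fixed component of each involution in $T$. By Theorem \ref{conn} (2), all central vertices lie in $F$. So there are exactly three, and they form the orbit $\W p$.

The edges $b',c'$ at $p$ end in $\W p$. Since $s_bp\neq p$, the $1$-face with weights $b,2b$ is $P(\CC^3)$. Its middle vertex is central, so its vertex set is $\W p$. The same then holds for the directions $a$ and $c$. As the graph is connected, $M^T=\W p$.
\end{proof}

\section{Actions of higher rank}\label{higher}

In this section the action is admissible, with $c=2$ and rank $r\geq3$. We distinguish two cases, according to whether all $2$-faces are linear or not.

\subsection{First case}

\begin{proposition}\label{first}
If all $2$-faces are linear, then the action is linear or $M$ has the cohomology ring of $\mathbb OP^2$.
\end{proposition}

\begin{proof}
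Any two edges at a vertex lie in a $2$-face, so any two vertices are adjacent. We may assume that there are at least three vertices. Take three of them, and let $A,B,C$ be the three sets of edges between them.

In a face of type (C) or (H) these edges form a Latin square. That is, there are distinguished triples $(a,b,c)$ with $\pm a\pm b\pm c=0$, and two edges from different sets lie in exactly one triple. Two such edges with independent labels lie in a unique $2$-face. If their labels are parallel, they lie in a $1$-face $\CC P^2$, which determines the triple. So the squares of the $2$-faces combine to a Latin square on $A,B,C$. In particular any two vertices are joined by the same number $m$ of edges.

\emph{Let $m=1$.} Fix a vertex $0$ and signs for the labels $w_i$ of its edges. The edge $ij$ has label $w_i-\varepsilon_{ij}w_j$, with $\varepsilon_{ij}=\pm1$. Suppose $\varepsilon_{12}\varepsilon_{23}\varepsilon_{13}=-1$. We may then take the labels of the triangle $123$ to be $w_1-w_2$, $w_2-w_3$ and $w_1+w_3$, and their relation forces $w_2=w_1+w_3$. So $0,1,2,3$ lie in a $2$-face of type (C), where the product of the signs is $+1$, a contradiction. Hence we can choose the signs so that all $\varepsilon_{ij}=1$, and the graph is of type (C).

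\emph{Let $m=2$.} For suitable signs, the two edges in $C$ have the labels $a+b=\pm(a'+b')$ and $a+b'=\pm(a'\pm b)$. If these two relations are not proportional, the triangle lies in a $2$-face. If they are, they read $a+a'+b+b'=0$. In both cases the triangle is of type (H).

To two vertices joined by labels $a,a'$ assign the set $\{(a\pm a')^2/4\}$. The three sets of a triangle are the two-element subsets of a three-element set. So the sets at a vertex $0$ have a common element, unless three of them are $\{u^2,v^2\}$, $\{v^2,w^2\}$ and $\{u^2,w^2\}$. In that event a $2$-face containing the edges $u-v,v-w,u-w$ has four vertices among which opposite edges have equal labels. This face is not of type (H), where a common element exists. It is not of type (C) either: after a generic projection to a line, the outer two of four points are further apart than the inner two. So each vertex $p$ has a common element $u_p^2$, and the graph is of type (H).

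\emph{Let $m\geq3$.} Let $Q_A$ be the sum of the squares of the labels in $A$. For fixed $a\in A$ the labels in $C$ are $b+\varepsilon_ba$, with $b\in B$ and $\varepsilon_b=\pm1$. Hence
\begin{equation}\label{eq:Q}
Q_C-Q_B=a\Bigl(2\sum_{b\in B}\varepsilon_bb+ma\Bigr).
\end{equation}
If $a,a'\in A$ are parallel, the $2$-faces containing their four-sphere partition $B$ and $C$. Each contributing face has type (H) and contributes $\pm2aa'$ to $Q_C-Q_B$. So the product of all labels in $A$ divides $Q_C-Q_B$, and $Q_B=Q_C$ for reasons of degree.

Thus all edge sets of the graph have the same form $Q$, and each of them spans $\mathfrak t^*$. For the inner product dual to $Q$ we have $\sum_{b\in B}\langle b,v\rangle^2=|v|^2$ for all $v$. It follows that $\sum_{a\in A}|a|^2=r$ and $|\sum\varepsilon_bb|^2\leq m$. By \eqref{eq:Q} we get $|a|^2\leq4/m$, so $r\leq4$.

Let $r=3$. The lattice generated by $A\cup B$ has rank three, so one of the two sets, say $A$, contains labels $a,a'$ which differ modulo twice this lattice. Modulo two we have $B+a=C=B+a'$ as multisets, so $m$ is even. Moreover $2m(\chi(M)-1)=\dim M\leq\dim G+1\leq22$. Hence $m=4$ and $\chi(M)=3$.

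Let $r=4$. All labels have the same length, which we rescale to one. Labels from two different sets of a triangle then have inner product $\pm1/2$. Two labels in $A$ cannot coincide, since a face of type (H) containing them would have labels $a,u,u\pm a$ of equal length. Writing $a'=\pm b\pm c$, we see that $\langle a,a'\rangle$ is an integer. So $A$ is an orthonormal basis and $m=4$.

Suppose there are four vertices $0,1,2,3$, and let $A$ join $0$ to $1$. The other labels at $0$ and at $1$ are among the eight pairs $\frac12(\pm1,\pm1,\pm1,\pm1)$. So the edges $12$ and $03$ have the same labels. A $2$-face spanned by an edge $01$ and an edge $02$ then contains all four vertices. It contains only one element of $A$, so it is of type (C). This gives four equidistant points in a plane, which is absurd.

In both cases $\dim M=16$ and $\chi(M)=3$.
\end{proof}

\subsection{Second case}

Let $F$ be a non-linear $2$-face through a vertex $p$. If it is as in Proposition \ref{sp2} (3), we replace it by its submanifold with graph $\mathsf B_3$. Then $F$ is simply connected and of one of four kinds:
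\begin{itemize}
\item[(I)] $W^6$ with its transitive action;
\item[(II)] a non-linear six-manifold as in Proposition \ref{six};
\item[(III)] a twelve-manifold as in Proposition \ref{sp2} (2);
\item[(IV)] a sixteen-manifold as in Proposition \ref{g2}.
\end{itemize}
Let $\Lambda_F$ and $\Pi$ be the lattice and the plane spanned by the weights of $F$. Take a three-dimensional space $U$ spanned by $\Pi$ and a further weight at $p$. Choose a linear function on $U$ with kernel $\Pi$, called the \emph{level}. We normalise it so that its largest absolute value on the weights at $p$ in $U$ is $1$. Let $f$ be a weight of level $1$.

Let $N$ be the universal cover of $M_{\Lambda_F+\Z f}$. It carries an admissible action of rank three. It contains $F$ as a fixed component of a circle $S$, of codimension $2l$ say. At every vertex of $F$, the $l$ normal weights have level $\pm1$. \emph{When we argue in $N$, the symbols $G$, $H$, $\Delta$, $\Delta_p$ and $V_p$ refer to $N$.}

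In cases (II)--(IV), $F$ contains principal points of $N$, and $S$ is a maximal torus of their isotropy groups. The normal space of $F$ at such a point is the non-trivial part of the $S$-module $\mathfrak g/\mathfrak h$. Since $H$ has rank one, we obtain

\begin{lemma}\label{levels}
In cases (II)--(IV), all roots of $N$ outside $\Pi$ have level $\pm1$, except possibly one pair $\pm\eta$. If $\eta$ exists, the level is $\pair{\,\cdot\,}\eta$, and $\eta\in\Delta_p$ for all vertices $p$ of $F$. The number $l$ is at most the number of roots of level $1$. So the number of slice weights at $p$ normal to $F$ is at most the number of roots of level $1$ in $\Delta_p$.
\end{lemma}

In case (II) we denote the weights of $F$ at $p$ by $\alpha,\lambda,\mu$, where $\alpha$ is the root and $\lambda-\mu=\pm\alpha$. If $\beta\in\Delta_p$ has level $1$, then $s_\beta$ sends a weight $w$ of $F$ to a weight of level $-\pair w\beta$. Hence
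\begin{equation}\label{eq:pair}
\pair w\beta\in\{0,\pm1\}\qquad\text{for }w=\alpha,\lambda,\mu.
\end{equation}

\begin{lemma}\label{small}
We have $l\geq2$. If $\dim F=6$, then $l\geq3$.
\end{lemma}

\begin{proof}
If $l=1$, then $N$ is a sphere or a complex projective space by Theorem \ref{known} (4). So $F$ would have the cohomology of one of these spaces, which it does not.

Let $\dim F=6$ and $l=2$, with normal weights $f,f'$ of level $1$. The weights of $F$ at $p$ represent the three non-zero classes of $\Lambda_F/2\Lambda_F$. So $f'-f\in2\Lambda_F+\Z u$ for one of them, $u$. The lattice $2\Lambda_F+\Z u+\Z f$ defines a six-manifold $F'\subset N$ with weights $u,f,f'$. By Theorem \ref{conn} (2), $F\cap F'$ is the sphere labelled $u$, and it generates $H_2(F)$. Hence we are in case (II), with graph $\mathsf B_h$ and $u=\alpha$.

The inclusion $F\to N$ is $4$-connected. So $H^2(N)$ is generated by a class $x$ with $x^2=0$, which is non-zero on the sphere $\alpha$. The inclusion $F'\to N$ is $3$-connected, so $F'$ is simply connected and is neither a CROSS nor $W^6$. By Theorem \ref{known} (4) its weights are dependent, and by Proposition \ref{six} it has a graph $\mathsf B_{h'}$. Thus $f,f'$ are slice weights, and $\Delta\setminus\Delta_p=\{\pm\alpha\}$.

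It follows that $G=\SU(2)_\alpha\times K$ with $K\subset G_p$ of rank two. Since $\dim V_p=8$, the group $K$ is $\SU(3)$ or $\SU(2)^2$. In the first case $V_p=\CC^3\oplus\CC$ has a weight in $\R\alpha$, which is false. In the second case let $\delta,\delta'$ be the roots of $K$ of level $1$. The weights $\lambda,\mu$ are not orthogonal to $\delta$, since otherwise $\delta'\in\Pi$, and likewise not to $\delta'$. One of them has non-zero height, so $V_p=\CC\otimes\R^4$.

The diagonal $\SU(2)\subset K$ therefore fixes a four-manifold which contains the sphere $\alpha$ and is invariant under $\SU(2)_\alpha$. On its universal cover $x\neq0$ and $x^2=0$. This contradicts Theorem \ref{known} (5).
\end{proof}

\begin{proposition}\label{caseI}
Case (I) does not occur.
\end{proposition}

\begin{proof}
We first show that $N$ cannot have cohomogeneity two. Suppose it does. All slice weights at $p$ have level $\pm1$.

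Let $\Delta$ be $A_2$ or $A_2\times A_1$. As $\dim N\geq12$, it is $A_2\times\{\pm\delta\}$, and $l=3$. If $\delta\notin\Delta_p$, there are two slice weights, whereas Lemma \ref{wallach} gives three. If $\delta\in\Delta_p$, then $V_p$ is a six-dimensional representation of $\SU(2)_\delta$. So some slice weight is orthogonal to $\delta$ and has level zero. Both are impossible.

So $\Delta$ is $D_3$, $B_3$ or $C_3$. We use standard coordinates, in which the roots in $\Pi$ are the $e_i-e_j$. If the level of the $e_i+e_j$ were not $\pm1$, they would all lie in $\Delta_p$, and so would their differences. So we may assume that they have level $1$. This excludes $B_3$, since levels in $N$ are integers.

Let $\Delta=C_3$. By Lemma \ref{wallach}, one of any two strongly orthogonal roots of level $1$ lies in $\Delta_p$. If $2e_3\notin\Delta_p$, then $2e_1$ and $e_1+e_2$ lie in $\Delta_p$, and so does $e_1-e_2$. Hence all $2e_i$ lie in $\Delta_p$. A slice weight $(x,y,z)$ then satisfies $|x\pm y\pm z|=2$ for all signs, so it is some $2e_i$. But then zero is a slice weight too.

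Let $\Delta=D_3$. We may assume $\Delta_p\subset\{\pm(e_2+e_3)\}$. No two weights of $V_p\otimes\CC$ differ by a root of level $1$. So the identity component of $G_p$ acts on $V_p$ through a torus, with two independent weights orthogonal to $\Delta_p$.

If $\Delta_p=\emptyset$, these are $2e_1,2e_2$ by Lemma \ref{wallach}, after renumbering. The edge $2e_1$ ends at $s_{e_1-e_2}p$ by Lemma \ref{square} (2), and at $s_{e_2-e_3}p$ by Lemma \ref{one} (1). These are different vertices of $F$. If $\Delta_p\neq\emptyset$, the slice weights are $2e_1$ and $\mu=2e_1+k(e_2-e_3)$, where we may assume $k\geq1$. The $2$-face spanned by $\mu$ and $\beta=e_1-e_3$ has one slice weight, and $\pair\mu\beta\geq3$. This contradicts Lemma \ref{one} (1)--(4).

So $N$ has cohomogeneity at most one. Since it contains $F$, it is $W^{12}$ with its transitive action. Now choose $U$ to contain a slice weight of $M$, and consider the $3$-face defined by $U$. Its group is $\Sp(3)$, and the isotropy group at $p$ has identity component $\Sp(1)^3$. It is neither homogeneous nor a CROSS, so it has cohomogeneity two. Its slice has dimension at most ten and no weight in the root lattice. Hence the slice is $\HH\oplus\HH$, say with weights $e_1,e_1,e_2,e_2$.

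By Lemma \ref{one} (3), the edges $e_1$ end at $q=s_{e_2-e_3}p$. The $2$-face spanned by $e_1,e_2$ then has six weights at $p$ and four at $q$, a contradiction.
\end{proof}

This proposition applies to every admissible action with $c=2$ and rank at least three, in particular to $N$. Together with Lemmas \ref{conj} and \ref{one} (4), it gives the following fact in cases (II) and (III), both in $M$ and in $N$:
\begin{equation}\label{eq:A2}
\text{every plane whose roots form a system $A_2$ contains a root of $\Delta_p$.}
\end{equation}

\begin{proposition}\label{caseIII}
Cases (III) and (IV) do not occur.
\end{proposition}

\begin{proof}
By Lemmas \ref{levels} and \ref{small} there are at least two roots of level $1$. So we are in case (III), and $\Delta$ is $B_3$ or $C_3$. The slice weights of $F$ are halves of long roots, which are not integral for $B_3$. So $\Delta=C_3$, and the weights of $F$ are $e_1,e_1,e_2,e_2,e_1\pm e_2$.

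By \eqref{eq:A2} we may assume $e_1-e_3\in\Delta_p$, and then $e_2-e_3\notin\Delta_p$. The $2$-face spanned by $e_1$ and $e_2-e_3$ has cohomogeneity one by Lemma \ref{conj}. By Lemma \ref{one} (3), the edges $e_1$ end at $q=s_{e_2-e_3}p$. So $e_1-e_2\in\Delta_q$, which is impossible for a vertex of $F$.
\end{proof}

\begin{proposition}\label{caseII}
In case (II), the root $\alpha$ is a short root of a component $B_2$ of the root system of $N$. Write $\alpha=(\beta'-\beta)/2$ and $a=(\beta'+\beta)/2$, with $\beta,\beta'$ long. At every vertex $p$ of $F$ we have $\beta,\beta'\in\Delta_p$, and the weights of $N$ are
\begin{equation}\label{eq:six}
\alpha,\quad a,\quad \zeta\pm\beta/2,\quad \zeta\pm\beta'/2,
\end{equation}
where $0\neq\zeta\perp\beta,\beta'$. In particular the graph of $F$ is $\mathsf W$ or $\mathsf B_0$.
\end{proposition}

\begin{proof}
The only roots of level zero are $\pm\alpha$, and there are at least three roots of level $1$. Suppose the root $\eta$ of Lemma \ref{levels} exists. Then $\pm\alpha$ are the only roots orthogonal to it, and $\Delta$ is $A_3$, or $G_2$ with $\alpha$ short. Suppose it does not. Then the highest root of each component has level at most $1$. So $\Delta$ is $A_2\times A_1$, or it is $B_2$ or $B_2\times A_1$ with $\alpha$ short. We write $\delta$ for the root of level $1$ in the factor $A_1$, if there is one.

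Let $P$ be a plane through $\alpha$ whose roots form an irreducible system of rank two. We claim that at each vertex of $F$, the set $\Delta_p\cap P$ contains a long root $\beta$ of level $1$. For $A_2$ this is \eqref{eq:A2}. For $B_2$ it follows from Lemma \ref{wallach} for the two long roots of level $1$, whose sum has level $2$ and whose difference is $2\alpha$. For $G_2$ the same argument applies to an orthogonal pair of a long and a short root. The short one cannot lie in $\Delta_p$, as together with $\eta$ it generates $\alpha$. In types $B_2$ and $G_2$ it follows that $\Delta_p\cap P$ contains no short root.

Put $\beta'=s_\alpha\beta$ and $\alpha'=s_\beta\alpha\notin\Delta_p$. Since $\pair\alpha\beta=\pm1$, by \eqref{eq:pair} we may choose the notation so that
\[
\lambda\perp\beta,\qquad \pair\mu\beta=1.
\]
The end of $\lambda$ is fixed by $s_\beta$. Let $q$ be the end of $\mu$.

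Suppose $\delta\in\Delta_p$. Since $\Pi\neq P$, we have $\pair\lambda\delta=\pair\mu\delta=\pm1$. The slice weight $s_\delta s_\beta\mu$ has even level, hence level zero, and it pairs to $-1$ with $\beta^\vee$. So it equals $-\mu$. Thus
\begin{equation}\label{eq:delta}
\delta\in\Delta_p\quad\Longrightarrow\quad\mu=(\beta-\delta)/2.
\end{equation}
For $A_2\times A_1$ this weight is not integral, so there $\Delta_p=\{\pm\beta\}$. For $A_3$ and $G_2$, the set $\Delta_p$ is the system $A_2$ generated by $\beta$ and $\eta$.

Assume now that $\Delta_p=\{\pm\beta\}$, or that $\Delta$ is $A_3$ or $G_2$. By Lemma \ref{levels}, the slice weights normal to $F$ are $\mu-\beta$ and, if $\eta$ exists, $s_\eta(\mu-\beta)$. (These two are not opposite, as that would give $\pair\mu\beta=3/2$.) Let $Z$ be the $2$-face spanned by $\alpha'$ and $\mu$. Either $\mu$ is its only slice weight at $p$, or its plane contains a root of $\Delta_p$. So $Z$ is not a translate of $F$. It has cohomogeneity one, and Lemma \ref{one} applies to it.

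\emph{The case $G_2$.} Here $\lambda\perp\beta,\eta$, so $\lambda\perp P$ and $\mu=\lambda\pm\alpha$ pairs to $\pm1$ with $\alpha'^\vee$. Lemma \ref{one} (1) puts the short root $\alpha'$ in $\Delta_q$, a contradiction.

\emph{The cases $A_2\times A_1$ and $A_3$.} Here $\alpha'=\pm\beta'$. At each vertex of $F$ exactly one of $\beta,\beta'$ lies in $\Delta_p$, and it singles out the edge $\lambda$ orthogonal to it. The end of $\lambda$ is fixed by $s_\beta$, and $s_\beta\beta'=\pm\alpha$. So the same root, and the same edge, are singled out there. These edges form an $s_\alpha$-invariant perfect matching. A hexagon has no perfect matching invariant under the half turn. So the graph of $F$ is $\mathsf B_h$. Then $q$ is also the end of $\lambda$, and $\beta'\notin\Delta_q$.

If $Z$ has roots $A_2$, Lemma \ref{one} (4) gives a weight $\mu\pm\eta$ of level $\pm2$, which is impossible. Otherwise $q$ is $s_{\beta'}p$ or $s_{\beta'}s_\delta p$; note that in $A_3$ the roots orthogonal to $\beta'$ lie in $\Delta_p$. In both cases $\Delta_q$ contains $s_{\beta'}\beta=\pm\alpha$, a contradiction.

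\emph{The cases $B_2$ and $B_2\times A_1$.} Here $\alpha'=\pm a$. There are three kinds of vertices.

First let $\Delta_p=\{\pm\beta\}$. As $a\notin\Delta_q$, Lemma \ref{one} leaves two possibilities. Either $\mu\perp a$ and $q=s_ap$, and then $\lambda\perp P$. Or $\mu=\pm(a-\delta)$ and $q=s_as_\delta p$. In both cases $F$ has a label of height zero, so its graph is $\mathsf B_h$ and $s_\beta q=q$. Hence $s_{\beta'}p=p$. This is impossible, because $\beta'\notin\Delta_p$ is the only weight in its direction.

Next let $\beta,\beta'\in\Delta_p$. One of $\lambda,\mu$ is orthogonal to $\beta'$. If it were $\lambda$, both $\lambda\pm\alpha$ would be weights of level zero. So it is $\mu$, and $\mu=\zeta+\beta/2$, $\lambda=\zeta+\beta'/2$ with $0\neq\zeta\perp P$. All the weights \eqref{eq:six} occur. There are no others, for the following reason. We have $\dim V_p\leq\dim G_p+1$. If $\Delta_p=\{\pm\beta,\pm\beta'\}$, this gives $\dim V_p=8$, and a root $\delta$ would contradict Lemma \ref{wallach} for $\alpha,\delta$. If $\delta\in\Delta_p$, it gives $\dim V_p\leq10$, and a representation of $\SU(2)^3$ without zero weight has dimension divisible by four. In particular $l=3$.

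Finally let $\Delta_p=\{\pm\beta,\pm\delta\}$. By \eqref{eq:delta} we have $\mu=(\beta-\delta)/2$ and $\lambda=(\beta'-\delta)/2$. The normal weights are $a,\beta',s_\delta\lambda,s_\delta\mu$. So $l=4$, and all vertices of $F$ are of this third kind. The $2$-face spanned by $\beta'$ and $\mu$ is $S(\R^3\oplus\CC)$. Hence some point $y$ of the sphere $\mu$ is fixed by $\SU(2)_{\beta'}$. The weight space of $\mu$ lies in the representation $\R^4$ of $\SU(2)_\beta\times\SU(2)_\delta$, so a diagonal subgroup of this product fixes $y$ as well. Therefore $G_y$ contains a diagonal subgroup
\[
D\subset\SU(2)_\beta\times\SU(2)_{\beta'}\times\SU(2)_\delta
\]
with maximal torus $S$. Its image in $\SO(5)$ is a standard $\SO(3)$, so it commutes with a circle in $\SU(2)_\alpha$.

The weights of $S$ show that $T_yN=4\R^3\oplus\R^2$ as a $D$-module. So $D$ fixes a positively curved surface in $F$, on which the circle has a fixed point $z$. No weight of $F$ has height zero, so $z$ lies in the $\SU(2)_\alpha$-orbit of a vertex. But the identity component of the isotropy group of a vertex has image $\mathrm U(2)$ in $\SO(5)$, which contains no $\SO(3)$. This contradiction shows that all vertices are of the second kind.
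\end{proof}

\begin{proposition}\label{second}
If some $2$-face is not linear, then $M$ has the cohomology ring of $W^{12}$, $W^{24}$, $S^4\times S^8$ or $S^8\times S^{16}$.
\end{proposition}

\begin{proof}
We are in case (II), and the graph of $F$ is not $\mathsf B_3$. So $F$ is a $2$-face of $M$. We first show that the $3$-face defined by $U$ has only the weights \eqref{eq:six} at $p$. If its root system is $B_2$ or $B_2\times A_1$, the dimension count in the previous proof applies. We exclude the other two possibilities; $G_p$ and $V_p$ now refer to this $3$-face.

For $B_3$, write $a=e_1$ and $\alpha=e_2$. Since $e_3\notin\Pi$, one of the roots $e_3\pm e_1$ has level of absolute value greater than $1$, so it lies in $\Delta_p$. Hence $\Delta_p=D_3$ and $\dim V_p\leq16$. We have $\zeta=je_3/2$ with $j$ odd. For $|j|\geq3$, a representation of $\mathrm{Spin}(6)$ with the weight $\zeta+\beta/2$ has real dimension at least $40$. So $e_3=\pm2\zeta$ lies in $\Lambda_F+\Z f$. Then $N$ has roots $B_3$, which is false.

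For $C_3$, write $\beta'=2e_1$ and $\beta=2e_2$. By \eqref{eq:A2} we may assume $e_1-e_3\in\Delta_p$. So $G_p$ has identity component $\Sp(2)\times\Sp(1)$, and $\dim V_p\leq14$. There is a slice weight $e_1+je_3$ with $j\neq0$. For odd $j$, zero is a slice weight as well. For even $j$, the complex dimension of a representation with this weight is at least $16$. Both are impossible.

Now let $U$ vary. Let $A$ consist of $\alpha$ and the roots $a$ which arise, and put $m=|A|\geq2$. The weights of $M$ at a vertex of $F$ are the elements of $A$ and $2m$ distinct slice weights. Let $\W_0$ be generated by the reflections in the roots $a\pm\alpha$. It fixes every vertex of $F$, and every edge at such a vertex is a $\W_0$-translate of an edge of $F$. Hence $M$ and $F$ have the same vertices.

The group $\W_0$ is transitive on $A$ up to sign, and $\alpha$ is orthogonal to the other elements. So the elements of $A$ are pairwise orthogonal, and $\W_0$ is the Weyl group of $D_m$. By \eqref{eq:six}, the slice weights are the forms $\xi+\frac12\sum_{a\in A}\pm a$, with all choices of signs, for some $\xi\perp A$. Up to sign there are $2^m$ of them if $\xi\neq0$, and $2^{m-1}$ if $\xi=0$. This number is $2m$. So either $m=2$ and $\xi\neq0$, or $m=4$ and $\xi=0$.

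The $\W_0$-orbits of $\lambda_1$ and $\lambda_{-1}$ are the two parity classes of signs. Expanding, one finds in both cases that their products differ by $\pm\prod_{a\in A}a$. Lemma \ref{subst} completes the proof.
\end{proof}

We can now collect the results.

\begin{theorem}\label{main}
Let $M$ be a compact simply connected even-dimensional manifold of positive sectional curvature, with an isometric action of a compact Lie group of cohomogeneity two. Then $M$ has the rational cohomology ring of one of the following:
\begin{enumerate}
\item a compact rank one symmetric space;
\item one of the flag manifolds $W^6$, $E^6$, $W^{12}$, $W^{24}$;
\item one of the products $S^2\times S^4$, $S^4\times S^8$, $S^8\times S^{16}$.
\end{enumerate}
In particular (1) holds unless $\dim M\in\{6,12,24\}$.
\end{theorem}

\begin{proof}
Pass to the identity component of the group. By Lemma \ref{corank} and Theorem \ref{known} (2) we may assume that the action is admissible. Its rank is then at least two. Rank two is covered by Section \ref{ranktwo}, and higher rank by Propositions \ref{first} and \ref{second}.
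\end{proof}

\begin{remark}
Rationally elliptic spaces of positive Euler characteristic are formal. So $M$ also has the rational homotopy type of the corresponding space in the list.
\end{remark}

\section{Examples}\label{examples}

We finally show that the three exceptional dimensions are necessary, and explain why the products remain in the list.

\begin{example}\label{flags}
The flag manifolds $W^6$, $W^{12}$, $W^{24}$ have homogeneous metrics of positive curvature \cite{Wa}. The subgroups $\mathrm U(2)$, $\Sp(2)\Sp(1)$, $\mathrm{Spin}(9)$ act on them with the orbit spaces
\[
T^2\backslash\CC P^2,\qquad \Sp(1)^3\backslash\HH P^2,\qquad \mathrm{Spin}(8)\backslash\mathbb OP^2,
\]
which are triangles. Likewise a group locally isomorphic to $\mathrm U(2)$ acts on $E^6$, preserving Eschenburg's positively curved metric \cite{Es}, with orbit space $T^2\backslash\CC P^2$. So all four rings in Theorem \ref{main} (2) occur.

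The actions on $W^6$ and $E^6$ are admissible by Lemma \ref{corank} and Theorem \ref{known} (2), and they have six vertices. By Proposition \ref{six} their graphs are among $\mathsf W$ and $\mathsf E$. The labels of $W^6$ have only three directions, so its graph is $\mathsf W$. The quadratic relations in the two cohomology rings are $x^2+xy+y^2$ and $x^2+3xy+y^2$. One is definite and the other is not, so the rings are not isomorphic. Hence the graph of $E^6$ is $\mathsf E$.
\end{example}

\begin{example}
For $k=2,4,8$, the same three groups act transitively on $S^k$, and linearly on $\R^{2k}$ with transitive action on the unit sphere. The diagonal action on $S^k\times S(\R^{2k}\oplus\R)$ has cohomogeneity two and preserves the non-negatively curved product metric. Its graph is $\mathsf B_0$, with each edge replaced by $k/2$ edges. The weights at each vertex are those of $W^{3k}$, so no condition on the weights at a vertex can separate these products from the flag manifolds. We do not know whether a positively curved manifold of cohomogeneity two has the rational cohomology of one of them. For related work on six-manifolds with non-abelian symmetry, see Gao--Liu \cite{GL}.
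\end{example}

\end{document}
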